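\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf A short proof of the formula for the chromatic\\ number of the convex segment disjointness graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The graph $D_n$ has one vertex for each side and each diagonal of a convex $n$-gon, and one edge for each disjoint pair of these segments. Fabila-Monroy, Jonsson, Valtr and Wood~[2018] showed that
\[\chi(D_n)=n-\left\lfloor\sqrt{2n+\tfrac14}-\tfrac12\right\rfloor.\]
We give a short, self-contained proof. The lower bound comes from a single induction, which deletes one colour class and shifts the others.
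\end{abstract}

\section{Introduction}

Fix $n\geq1$ points in strictly convex position in the plane. The closed segments joining pairs of these points are the vertices of the \emph{convex segment disjointness graph} $D_n$, and two segments are adjacent when they have no point in common. Araujo, Dumitrescu, Hurtado, Noy and Urrutia~\cite{ADHNU} defined this graph and gave the first bounds on its chromatic number, which Dujmovi\'c and Wood~\cite{DW} sharpened. The lower bound in the following theorem is due to Fabila-Monroy and Wood~\cite{FW}, and Jonsson~\cite{J} gave a matching colouring. Both halves appear in the paper of Fabila-Monroy, Jonsson, Valtr and Wood~\cite{FJVW}.

\begin{theorem}\label{main}
\[\chi(D_n)=n-\left\lfloor\sqrt{2n+\tfrac14}-\tfrac12\right\rfloor.\]
\end{theorem}

In other words, $\chi(D_n)=n-m$, where $m$ denotes the largest integer with $\binom{m+1}{2}\leq n$.

The lower bound rests on an estimate for the size of a union of $k$ \emph{convex thrackles}, that is, independent sets of $D_n$. In \cite{FW,FJVW} this estimate is approached in three steps: a description of maximal convex thrackles by odd cycles and wedges, a lemma that finds a common edge in two of them, and a vertex-splitting induction that makes their cycles disjoint. The proof in Section~\ref{lower} needs none of these. It views the colour classes as chains in a grid, removes at most $n$ points that include one whole class, and closes the gap. What remains is the same problem with $n-1$ and $k-1$ in place of $n$ and $k$. The grid picture is taken from \cite{FJVW}, where it is used only for the upper bound. The removal step is similar in spirit to the flattening of a star in a multitriangulation, due to Pilaud and Santos~\cite{PS}.

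Section~\ref{upper} proves the upper bound. The colouring there is that of \cite{FJVW}, restated as a rule that gives the colour of each segment directly.

\section{Proof of Lower Bound}\label{lower}

Number the points $1,\dots,n$ around the polygon. Write $[x,y]$ for the set of integers from $x$ to $y$. The segment with endpoints $a<b$ is identified with $(a,b)\in\mathbb{Z}^2$, which we picture in row $a$ and column $b$ of a matrix. Put $(a,b)\preceq(c,d)$ if $a\leq c$ and $b\leq d$.

An \emph{$n$-chain} is a set that is totally ordered by $\preceq$ and is contained in $[1,r]\times[r,n]$ for some $r\in[1,n]$. We call $r$ a \emph{pivot} of the chain. An $n$-chain may be empty, and it may contain $(r,r)$, although this is not a segment. The next observation is from \cite[Section~3]{FJVW}.

\begin{lemma}\label{chain}
A set of segments is independent in $D_n$ if and only if it is an $n$-chain.
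\end{lemma}

\begin{proof}
Segments $(a,b)$ and $(c,d)$ meet exactly when $a\leq c\leq b\leq d$ or $c\leq a\leq d\leq b$; that is, when they are comparable and $\max\{a,c\}\leq\min\{b,d\}$. So a set of segments is independent exactly when it is totally ordered and no first coordinate exceeds a second coordinate. The latter condition says that some $r$ is at least every first coordinate and at most every second coordinate.
\end{proof}

\begin{theorem}\label{union}
For $0\leq k\leq n$, the union of $k$ $n$-chains has size at most
\[n+(n-1)+\dots+(n-k+1)=kn-\tbinom{k}{2}.\]
\end{theorem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $C_1,\dots,C_k$ be $n$-chains with pivots $r_1\leq\dots\leq r_k$, and let $r:=r_1$. Extend $C_1$ to a path $L$ from $(1,r)$ to $(r,n)$ in which each step adds $1$ to one coordinate. Then $|L|=1+(r-1)+(n-r)=n$. For each column $b\in[r,n]$, choose a point $(t_b,b)$ of $L$. Thus
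\[1\leq t_r\leq t_{r+1}\leq\dots\leq t_n\leq r.\]

Let $X:=(C_2\cup\dots\cup C_k)\setminus L$. Since $r$ is the smallest pivot, every $(a,b)\in X$ has $b\geq r$, and $a\neq t_b$ since $(a,b)\notin L$. Define
\[
\varphi(a,b):=
\begin{cases}
(a,\,b-1)&\text{if }a<t_b,\\
(a-1,\,b-1)&\text{if }a>t_b.
\end{cases}
\]
This map closes the gap at $(t_b,b)$ in each column and moves the column one place to the left, so it is injective on $X$.

The map $\varphi$ also preserves order. Indeed, if $(a,b)\preceq(c,d)$ in $X$, then the order could be lost only if $c$ is decreased and $a$ is not. But in that case $a<t_b\leq t_d<c$, so $a\leq c-1$.

Finally, for $i\geq2$,
\[\varphi(C_i\setminus L)\subseteq[1,r_i-1]\times[r_i-1,n-1].\]
To see this, let $(a,b)\in C_i\setminus L$. Then $r_i-1\leq b-1\leq n-1$. If $a<t_b$ then $1\leq a<r\leq r_i$, and if $a>t_b$ then $1\leq a-1<r_i$.

Hence each of the $k-1$ sets $\varphi(C_i\setminus L)$ is an $(n-1)$-chain (it is empty if $r_i=1$). By induction, $|X|=|\varphi(X)|\leq(n-1)+\dots+(n-k+1)$. Adding the $n$ points of $L$ completes the proof.
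\end{proof}

By Lemma~\ref{chain}, Theorem~\ref{union} gives the bound of \cite[Theorem~4]{FJVW} on a union of $k$ convex thrackles, for all $k\leq n$. That bound is stated in \cite{FJVW} with no condition on $k$, but some condition is necessary: five points carry eleven maximal convex thrackles (one for each triangle, and the pentagram), whereas $11\cdot5-\binom{11}{2}=0$. The vertex-splitting step in \cite{FJVW} counts the $k$ edges that it adds as distinct, which they need not be. Only the range $k\leq n$ is needed for Theorem~\ref{main}.

\begin{proof}[Proof of Lower Bound in Theorem~\ref{main}]
Let $k:=\chi(D_n)$. Colouring each segment by its smaller endpoint shows that $k\leq n$. The $k$ colour classes are $n$-chains that together contain all $\binom n2=\binom{n+1}{2}-n$ segments. By Theorem~\ref{union},
\[\binom{n+1}{2}-n\;\leq\; n+(n-1)+\dots+(n-k+1)\;=\;\binom{n+1}{2}-\binom{n-k+1}{2}.\]
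Therefore $\binom{n-k+1}{2}\leq n$, and so $n-k\leq m$.
\end{proof}

\section{Proof of Upper Bound}\label{upper}

Let $s_i:=\binom{i+1}{2}$ for $i\geq1$ be the triangular numbers. Exactly $m$ of them lie in $[1,n]$, and the other $n-m$ elements of $[1,n]$ will be the colours. Since consecutive triangular numbers satisfy $s_i-s_{i-1}=i$, every positive integer has a unique expression $s_i-j$ with $0\leq j<i$. It is non-triangular exactly when $j\geq1$.

If $a$ is non-triangular, give the segment $(a,b)$ the colour $a$. Otherwise write $a=s_h$ and $b=s_i-j$ with $0\leq j<i$, and note that $h<i$ because $a<b$. Give $(a,b)$ the colour
\[
\begin{cases}
b&\text{if }h\leq j,\\
b-1&\text{if }h>j.
\end{cases}
\]
This number is non-triangular: in the first case $j\geq1$, and in the second case $b-1=s_i-(j+1)$ with $1\leq j+1\leq h<i$.

Now consider a colour $v=s_i-j$, where $1\leq j<i$. Since $v+1=s_i-(j-1)$, each segment of colour $v$ has one of the forms
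\[
(s_h,v)\ \text{ with }h\leq j,\qquad
(s_h,v+1)\ \text{ with }j\leq h<i,\qquad
(v,b)\ \text{ with }b\geq v+1.
\]
Here $s_h\leq s_{i-1}<v$. Reading these three lists in turn, each in increasing order, neither coordinate ever decreases. All first coordinates are at most $v$, and all second coordinates are at least $v$. So the colour class is an $n$-chain with pivot $v$, and it is independent by Lemma~\ref{chain}. Thus $\chi(D_n)\leq n-m$, which completes the proof of Theorem~\ref{main}.\qed

\end{document}
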